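\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{addendum}[equation]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand\fk{\mathfrak{k}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fe{\mathfrak{e}}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\alcove{\mathcal{A}}
\newcommand\inv{^{-1}}
\newcommand\impl{_{\mathrm{impl}}}
\newcommand\prin{_{\mathrm{prin}}}
\newcommand\fusion{\circledast}
\newcommand\quot[1]{/\!\!/_{#1}\,}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\im{im}
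\renewcommand\subset{\subseteq}

\begin{document}

\title{Group-valued Implosion without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hurtubise, Jeffrey and Sjamaar showed that the imploded cross-section
of a quasi-Hamiltonian $K$-manifold, for $K$ compact and simply
connected, has a locally finite partition into symplectic manifolds,
one of which is open and dense.  We derive this theorem directly from
the axioms for a group-valued moment map.  The strata are manifolds by
the constant rank theorem, they are locally finite because a certain
vector field pushes them apart, and the open one is found by Sard's
theorem.  No local normal form and no theorem on Hamiltonian reduction
or implosion is used.  The abelianization of quotients, the universal
property of the imploded double and the master moduli space follow.
\end{abstract}

\maketitle

\tableofcontents


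\section{Introduction}\label{section;intro}

Implosion trades the action of a compact Lie group $K$ for an action
of its maximal torus $T$, without changing the reduced spaces.  It was
introduced for Hamiltonian manifolds by Guillemin, Jeffrey and Sjamaar
\cite{gjs}.  Hurtubise, Jeffrey and Sjamaar \cite{hjs}, building on
the case $K=\mathrm{SU}(2)$ treated in \cite{hj}, extended it to the
quasi-Hamiltonian manifolds of Alekseev, Malkin and Meinrenken
\cite{amm}.  Their central result \cite[Theorem 3.17]{hjs} describes
the imploded cross-section $M\impl$ of a connected quasi-Hamiltonian
manifold $M$, for simply connected $K$.  It says that $M\impl$ is a
locally finite union of connected symplectic strata, each a
quasi-Hamiltonian $T$-manifold, and that exactly one stratum is open,
namely a dense copy of the principal cross-section.  The universal
implosion and the master moduli space of \cite{hjs} rest on this
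theorem.

The original proof is a reduction to Hamiltonian geometry.  For each
face of the alcove it constructs a slice for the conjugation action,
applies the cross-section theorem, translates the moment map, passes
to a finite cover, and linearizes.  It then invokes the stratification
theorem of Sjamaar and Lerman \cite{sl}, and with it the
Marle--Guillemin--Sternberg normal form.  The open stratum is obtained
by adapting the principal cross-section theorem of Lerman, Meinrenken,
Tolman and Woodward \cite{lmtw}.

We replace this chain by one lemma of linear algebra and three
arguments.  First, let $x$ lie over a face of the alcove and let $H$
be its stabilizer in the group that is collapsed there.  On the
$H$-fixed part of a slice, the equation saying that the moment map
lies over that face has maximal rank at $x$, and therefore locally
constant rank.  This makes the strata manifolds.  Secondly, each
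stratum is the zero set of a local vector field which repels the
neighbouring strata and is tangent to them.  This gives local
finiteness.  Thirdly, the $K$-orbit of a stratum never has codimension
one.  This gives the open stratum.  Apart from standard facts about
the alcove, the proof quotes only the slice and tubular neighbourhood
theorems, the constant rank theorem and Sard's theorem.  It does not
require $M$ to be compact or the moment map to be proper.

Several ideas are borrowed.  Viewing implosion as reduction along the
faces is due to Crooks and Mayrand \cite{cm} in the Hamiltonian case
and to B\u{a}libanu and Mayrand \cite{bm} in ours.  The reduction
theorem of \cite{bm} assumes a clean intersection and a smooth
quotient, whereas smoothness is here part of what must be proved.  The
use of fixed-point manifolds in singular reduction comes from
\cite{sl}.  Schaffhauser \cite{sch} applied it, without a normal form,
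to divide a quasi-Hamiltonian quotient into symplectic manifolds.  His
result is the closest precursor of Theorem \ref{theorem;level} below,
but it does not address implosion or local finiteness.  Discarding
sets of codimension at least two is the method of \cite{lmtw}, where
it follows the principal orbit type theorem and the cross-section
theorem.  Our vector field imitates the scaling of the local models of
\cite{sl}.  It is made from the linearizing two-form of \cite{amm} and
the homotopy operator of the Moser--Weinstein method \cite{w}.  The
theorems on implosion are those of \cite{hjs}, and only the route to
them is offered as new.

The paper is arranged as follows.  Section \ref{section;quasi}
contains the linear algebra and a reduction theorem.  Section
\ref{section;implosion} proves the main theorem, Theorem
\ref{theorem;main}, and compares the quotients of $M$ and $M\impl$.
Sections \ref{section;double} and \ref{section;moduli} deduce the
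universal property of the imploded double and the existence of the
master moduli space.  We do not revisit the finer study of the
imploded double in \cite{hjs} (its symmetries, removable
singularities, spinning spheres and linear embedding).  Appendix
\ref{section;adjoint} records what we need about the alcove, and a
list of notation follows it.


\section{Quasi-Hamiltonian manifolds}\label{section;quasi}

\subsection*{Group-valued moment maps}

Manifolds are Hausdorff and second countable, and submanifolds are
embedded.  In this section $K$ is any compact connected Lie group,
with a maximal torus $T$ and an invariant inner product
$(\cdot,\cdot)$ on $\fk$.  We write $\theta_L$, $\theta_R$ for the
Maurer--Cartan forms and put
$\chi=\frac1{12}(\theta_L,[\theta_L,\theta_L])$.  If $K$ acts on $M$,
then $\xi_M$ is the vector field with value
$\xi\cdot x=\frac{d}{dt}\big|_{t=0}\exp(t\xi)x$ at $x$.  Subscripts
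denote stabilizers and centralizers, and superscripts denote fixed
points.

\begin{definition}[\cite{amm}]\label{definition;quasi}
A $K$-manifold $M$ with an invariant two-form $\omega$ and a
conjugation-equivariant \emph{moment map} $\Phi\colon M\to K$ is
\emph{quasi-Hamiltonian} if
\begin{enumerate}
\item[(a)] $d\omega=-\Phi^*\chi$;
\item[(b)] $\ker\omega_x=\ker(\Ad\Phi(x)+1)\cdot x$ for every $x$;
\item[(c)] $\iota(\xi_M)\omega=\frac12\Phi^*(\theta_L+\theta_R,\xi)$
for every $\xi\in\fk$.
\end{enumerate}
\end{definition}

For a torus, (a) and (b) say that $\omega$ is symplectic.  Let $M$ be
quasi-Hamiltonian, fix $x\in M$, and put
$$
g=\Phi(x),\qquad A=\Ad g,\qquad
\mu=\mu_x=(\Phi^*\theta_L)_x\colon T_xM\to\fk.
$$
As $A$ is orthogonal, the orthogonal complement of $\fk_g=\ker(A-1)$
is $\fm=\im(A\inv-1)$.  Equivariance and axiom (c) read
\begin{equation}\label{equation;basic}
\mu(\xi\cdot x)=(A\inv-1)\xi,\qquad
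\omega(\xi\cdot x,v)=\tfrac12\bigl(\mu v,(1+A\inv)\xi\bigr).
\end{equation}
In particular $\fk_x\subset\fk_g$ and $\mu(\fk\cdot x)=\fm$, and
$\omega(\xi\cdot x,v)=(\mu v,\xi)$ whenever $\xi\in\fk_g$.  Part (i)
of the next lemma is contained in \cite[Proposition 4.1]{amm}.

\begin{lemma}\label{lemma;linear}
Let $\fk_g=\fs\oplus\fz$ be any orthogonal decomposition into
subspaces and let $U=\mu\inv(\fz)$.
\begin{enumerate}
\item[(i)] $\im\mu=\fk_x^\perp$, and every vector
$\omega$-orthogonal to $\ker\mu$ lies in $\fk\cdot x$.
\item[(ii)] $\im\mu+\fz=(\fs\cap\fk_x)^\perp$.
\item[(iii)] The kernel of $\omega|_U$ is $\fs\cdot x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equation;basic}, $\fk_x\perp\im\mu$.  Conversely, let
$\xi\perp\im\mu$.  Then $\xi\perp\fm$, so $\xi\in\fk_g$ and
$\xi\cdot x\in\ker\omega$.  Thus $\xi\cdot x=\eta\cdot x$ with
$A\eta=-\eta$.  Applying $\mu$ gives $0=-2\eta$, so $\xi\in\fk_x$.
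Next let $v$ be $\omega$-orthogonal to $\ker\mu$, so that
$\omega(v,\cdot)=(\mu(\cdot),\zeta)$ for some $\zeta\in\fk$.
Evaluating on $\ker\omega$ shows that $\zeta\perp\ker(A+1)$.  Hence
$\zeta=\frac12(1+A\inv)\xi$ for some $\xi$, and then
$v-\xi\cdot x\in\ker\omega\subset\fk\cdot x$.  This proves (i).

The orthogonal complement of $\im\mu+\fz$ is $\fk_x\cap\fz^\perp$.
This equals $\fk_x\cap\fs$ because $\fk_x\subset\fk_g$, which proves
(ii).

By \eqref{equation;basic}, $\fs\cdot x$ lies in $U$ and is
$\omega$-orthogonal to $U$.  Let $v$ be any vector with these two
properties.  Since $\ker\mu\subset U$, we have $v=\xi\cdot x$ for some
$\xi$.  Now $(A\inv-1)\xi=\mu v\in\fm\cap\fz=0$, so $\xi\in\fk_g$, and
therefore $\xi$ is perpendicular to $\mu(U)=\fz\cap\fk_x^\perp$.  It
follows that $\xi\in(\fz^\perp+\fk_x)\cap\fk_g=\fs+\fk_x$, whence
$v\in\fs\cdot x$.
\end{proof}

\subsection*{Orbit types}

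Let a compact Lie group $S$ act on a manifold, and let $H=S_x$.  By
the slice theorem \cite[Ch.~VI, \S2]{bredon}, the orbit $Sx$ has an
invariant neighbourhood $S\times^HD$, where $D$ is a submanifold
through $x$ that is $H$-diffeomorphic to a representation of $H$.
Every stabilizer in this neighbourhood is conjugate to a subgroup of
$H$.  The points of \emph{orbit type} $(H)$, those whose stabilizer is
conjugate to $H$ itself, form the submanifold $S/H\times D^H$.  The
next lemma allows us to recognize orbit types from partial
information.

\begin{lemma}\label{lemma;type}
Let $c$ be a conjugation-invariant function on the closed subgroups of
$S$, such that $H'\subset H$ and $c(H')=c(H)$ imply $H'=H$.  In any
invariant subset, the connected components of the level sets of
$y\mapsto c(S_y)$ are the connected components of the orbit types.
\end{lemma}

\begin{proof}
The function is constant on each orbit type.  By the slice theorem,
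the orbit type is locally constant on each level set.
\end{proof}

\subsection*{Quasi-symplectic quotients}

All the quotients in this paper are of the following kind.  The term
``level'' is adapted from \cite{bm}.

\begin{definition}\label{definition;level}
A \emph{level} $(\Lambda,S)$ of $K$ consists of a submanifold
$\Lambda$ of $T$ and a closed connected subgroup $S$ of $K$ with the
following property: for some subspace $\fz\subset\ft$ and all
$g\in\Lambda$ we have $\theta_L(T_g\Lambda)=\fz$ and an orthogonal
decomposition $\fk_g=\fs\oplus\fz$, where $\fs$ is the Lie algebra of
$S$.  A \emph{piece} of $M$ at this level is a connected component of
an $S$-orbit type in $\Phi\inv(\Lambda)$.
\end{definition}

The group $S$ centralizes $\Lambda$, so it preserves
$\Phi\inv(\Lambda)$ and fixes $\fz$ pointwise.  For $g\in\Lambda$ the
identity component of $K_g$ is therefore $S\exp\fz=ST$, and $S$ is
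normal in it.  This group preserves $\Phi\inv(\Lambda)$ and its
$S$-orbit types.  Being connected, it preserves every piece.

\begin{theorem}\label{theorem;level}
Let $N$ be a piece of $M$ at the level $(\Lambda,S)$.
\begin{enumerate}
\item[(i)] $N$ is a submanifold of $M$.  For $x\in N$ we have
$T_xN=\fs\cdot x+U^H$, where $H=S_x$ and $U=\mu_x\inv(\fz)$.
\item[(ii)] $N/S$ is a manifold and $\omega|_N$ descends to a
symplectic form on it.  The map $N/S\to T$ induced by $\Phi$ is a
moment map for the induced $T$-action.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a slice at $x$ for the $S$-action, and consider
$$
F\colon D^H\times\Lambda\to K,\qquad F(y,p)=\Phi(y)p\inv.
$$
Its differential at $(y,p)$, translated to $\fk$, is
$$
(F^*\theta_L)(v,w)=\Ad(p)\bigl(\mu_yv-\theta_Lw\bigr).
$$
Let $\fh=\fs\cap\fk_x$ be the Lie algebra of $H$, and put
$\fe=(\fh^\perp)^H$.  We claim that this differential takes values in
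$\fe$ at every point.  Indeed, $\mu_yv$ is $H$-fixed by equivariance,
and it is perpendicular to $\fk_y\supseteq\fh$.  The vector
$\theta_Lw\in\fz$ is $H$-fixed and perpendicular to $\fs$.  Finally
$\Ad(p)$ preserves $\fe$, because $p$ centralizes $H$.

At $(x,\Phi(x))$ the image is all of $\fe$.  For $\mu_x$ annihilates
$\fs\cdot x$, so Lemma \ref{lemma;linear}(ii) gives
$\mu_x(T_xD)+\fz=\fh^\perp$, and averaging over $H$ gives
$\mu_x(T_xD^H)+\fz=\fe$.  Rank is lower semicontinuous, so $F$ has
constant rank near $(x,\Phi(x))$, and $F\inv(1)$ is a submanifold
there.  But $F\inv(1)$ is the graph of $\Phi$ over
$D'=D^H\cap\Phi\inv(\Lambda)$.  Hence $D'$ is a submanifold near $x$,
with tangent space $U\cap T_xD^H$.  Near $Sx$ we have
$N=S/H\times D'$.  This proves (i).  It also shows that $N/S$ is a
submanifold of the orbit space of the type $(H)$, with local chart
$D'$, and that $N\to N/S$ is a submersion.

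By Lemma \ref{lemma;linear}(iii), $\fs\cdot x$ lies in the kernel of
$\omega|_N$.  If $u\in U^H$ is $\omega$-orthogonal to $U^H$, then by
averaging over $H$ it is $\omega$-orthogonal to $U$, so it lies in
$\fs\cdot x$.  The kernel of $\omega|_N$ is thus exactly $\fs\cdot x$,
and the invariant form $\omega|_N$ descends to a nondegenerate form.
Since $\Phi(N)\subset T$ and $\chi$ vanishes on $T$, axiom (a) shows
that this form is closed.  Axiom (c) for $\xi\in\ft$ restricts to $N$
and descends to $N/S$.
\end{proof}

We call the manifolds $N/S$ the \emph{strata} of
$\Phi\inv(\Lambda)/S$.  For example, if $g\in T$ has connected
centralizer, then $(\{g\},K_g)$ is a level.  It yields the orbit type
strata of the \emph{quasi-symplectic quotient}
$M\quot{g}K=\Phi\inv(g)/K_g$.

\begin{remark}\label{remark;bijection}
Suppose that a smooth map between two pieces preserves the two-forms
and induces a bijection between the corresponding strata.  The induced
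map is smooth and preserves the symplectic forms, so it is an
immersion.  A bijective immersion is a diffeomorphism, so it is a
symplectomorphism.
\end{remark}


\section{Imploded cross-sections}\label{section;implosion}

\subsection*{The strata}

From now on $K$ is simply connected and $(M,\omega,\Phi)$ is a
connected quasi-Hamiltonian $K$-manifold.  Let $\alcove\subset\ft$ be
the fundamental alcove.  Its faces are taken to be relatively open,
and $\tau\le\sigma$ means $\tau\subset\bar\sigma$.  By Appendix
\ref{section;adjoint}, all points of $\exp\sigma$ have the same
connected centralizer $K_\sigma$, and $(\exp\sigma,S_\sigma)$ is a
level, where $S_\sigma=[K_\sigma,K_\sigma]$.  In particular
$K_\sigma=S_\sigma T$.  Put
$$
Z=\Phi\inv(\exp\bar\alcove),\qquad Z_\sigma=\Phi\inv(\exp\sigma).
$$

\begin{definition}[{\cite[Definition 3.2]{hjs}}]
The \emph{imploded cross-section} $M\impl$ is the topological quotient
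of $Z$ in which, for each face $\sigma$, each $S_\sigma$-orbit in
$Z_\sigma$ is collapsed to a point.  We write $q\colon Z\to M\impl$
for the quotient map.  The $T$-action on $Z$ descends to $M\impl$, and
$\Phi$ descends to a continuous map $\Phi\impl\colon M\impl\to T$.
\end{definition}

Let $Z_i$, $i\in I$, be the pieces of $M$ at all the levels
$(\exp\sigma,S_\sigma)$.  Their images $X_i=q(Z_i)$ are the
\emph{strata} of $M\impl$.  In \cite{hjs} the same strata are
described through the action of $S_\sigma$ on a finite cover of a
cross-section.  On the level set in question that action has the
stabilizers $(S_\sigma)_x$, and the symplectic forms are again induced
by $\omega$, so the two descriptions agree.

\begin{lemma}\label{lemma;closed}
The map $q$ is closed and has compact fibres.  Each $X_i$ is locally
closed in $M\impl$, and is homeomorphic to $Z_i/S_\sigma$ if
$Z_i\subset Z_\sigma$.
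\end{lemma}

\begin{proof}
Since $S_\sigma\subset S_\tau$ for $\tau\le\sigma$, the saturation of
a closed set $C\subset Z$ is the finite union of the closed sets
$S_\sigma\bigl(C\cap\Phi\inv(\exp\bar\sigma)\bigr)$.  So $q$ is
closed, and its restriction to any saturated set is a quotient map.
The piece $Z_i$ is saturated and, being a submanifold, locally closed.
Hence $X_i$ is the difference of the closed sets $q(\bar Z_i)$ and
$q(\bar Z_i-Z_i)$.
\end{proof}

\subsection*{Local finiteness}

Only finitely many orbit types occur near a given point.  What
requires proof is that their connected components cannot accumulate.

\begin{proposition}\label{proposition;finite}
The family $(Z_i)_{i\in I}$ is locally finite in $Z$.
\end{proposition}

\begin{proof}
Let $Z_\infty$ be the set of points where local finiteness fails, and
suppose that it is nonempty.  Take a maximal face $\tau$ such that
$Z_\tau$ meets $Z_\infty$.  Choose $x\in Z_\tau\cap Z_\infty$ whose
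stabilizer in $S_\tau$ has least dimension and, subject to this,
fewest components.  Let $N$ be the piece through $x$.  Points of $Z$
near $x$ lie over faces $\sigma\ge\tau$, and their stabilizers in
$S_\tau$ are conjugate to subgroups of that of $x$.  Our choices
therefore ensure that
\begin{equation}\label{equation;bad}
Z_\infty\subset N\quad\text{near $x$.}
\end{equation}
We shall make the other pieces flow away from $N$.

\emph{Coordinates.}  Put $g=\Phi(x)$, and let $\fz$ be the centre of
$\fk_\tau$.  Take a small ball $B\subset\fk_\tau$ and cones $C_\sigma$
as in Lemma \ref{lemma;alcove}(ii).  Apply Lemma \ref{lemma;linear} to
the decomposition $\fk_g=0\oplus\fk_\tau$.  It shows that $\Phi$ is
transverse to $g\exp B$ at $x$, and that $\omega_x$ is nondegenerate
on the tangent space to $\Phi\inv(g\exp B)$.  So a small
$K_\tau$-invariant neighbourhood $Y$ of $x$ in $\Phi\inv(g\exp B)$ is
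a manifold, and it contains a neighbourhood of $x$ in $Z$.  On $Y$
write $\Phi=g\exp\nu$, where $\nu\colon Y\to B$ is
$K_\tau$-equivariant.  Then
\begin{equation}\label{equation;cone}
Y\cap Z_\sigma=\nu\inv(C_\sigma)\quad\text{for $\sigma\ge\tau$,}
\qquad\nu(Y\cap N)\subset\fz.
\end{equation}
The formula for the derivative of $\exp$ turns axiom (c) into
$$
\iota(\xi_Y)\omega
=\Bigl(d\nu,\frac{\sinh\ad\nu}{\ad\nu}\,\xi\Bigr)
\qquad\text{for $\xi\in\fk_\tau$.}
$$
As in \cite[\S3.3]{amm}, we correct $\omega$ to the invariant two-form
$$
\omega_0(v,w)=\omega(v,w)
-\Bigl(\frac{\ad\nu-\sinh\ad\nu}{(\ad\nu)^2}\,d\nu(v),d\nu(w)\Bigr).
$$
Since $d\nu(\xi_Y)=-(\ad\nu)\xi$, it satisfies
$\iota(\xi_Y)\omega_0=d(\nu,\xi)$.  It agrees with $\omega$ at $x$, so
after shrinking $Y$ it is nondegenerate.  Choose an invariant metric
$\langle\cdot,\cdot\rangle$ and an orthogonal almost complex structure
$J$ on $Y$ with $\omega_0(v,w)=\langle Jv,w\rangle$.  Shrinking once
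more, we may take $Y$ to be an invariant tubular neighbourhood of an
open part of $N$, identified with a disc bundle in the orthogonal
normal bundle.  Let $m_t\colon Y\to Y$ be fibrewise multiplication by
$t\in[0,1]$, and let $\rho\colon Y\to\R$ be the fibrewise norm.

\emph{A vector field tangent to the pieces.}  Define an invariant
vector field $\Xi$ on $Y$ by
\begin{equation}\label{equation;field}
\omega_0(\Xi_y,v)
=\int_0^1\omega_0\bigl(\partial_tm_t(y),dm_t(v)\bigr)\,dt
\qquad\text{for $v\in T_yY$.}
\end{equation}
Taking $v=\xi\cdot y$ and using $\iota(\xi_Y)\omega_0=d(\nu,\xi)$, we
obtain
$$
d\nu(\Xi)=\nu-\nu\circ m_0.
$$
The last term takes values in $\fz$, so along a trajectory $y_t$ we
have $\nu(y_t)\in e^t\nu(y_0)+\fz$.  The cones $C_\sigma$ are stable
under positive scalars and under translation by $\fz$.  By
\eqref{equation;cone}, a trajectory starting in $Z_\sigma$ remains
there.  The flow commutes with $K_\tau\supseteq S_\sigma$, so it also
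preserves $S_\sigma$-stabilizers.  Hence a trajectory starting in a
piece $Z_j$ remains in $Z_j$.

\emph{The vector field is repelling.}  Use an orthonormal frame of the
normal bundle to write points near $x$ as $(n,p)$, with $n\in N$ and
$\rho=|p|$.  In the following estimate the metric and $J$ are frozen
at $(n,0)$, the vector $p$ is regarded as a normal vector, and $\Pi$
is the orthogonal projection onto the normal space.  We have
$\partial_tm_t=p$ and $dm_t(v)=v-(1-t)\Pi v$.  Thus
\eqref{equation;field} gives $|\Xi|=O(\rho)$ and
$$
\langle J\Xi,v\rangle
=\bigl\langle Jp,v-\tfrac12\Pi v\bigr\rangle+O(\rho^2|v|).
$$
With $v=Jp$ this becomes
$$
\rho\,d\rho(\Xi)=\langle\Xi,p\rangle
=\rho^2-\tfrac12|\Pi Jp|^2+O(\rho^3)\ge\tfrac12\rho^2+O(\rho^3).
$$
Hence there are a closed coordinate ball $Q\subset Y$ about $x$, of
radius $2\delta$ say, and a constant $b>0$ such that
$$
d\rho(\Xi)\ge\rho/4\quad\text{and}\quad d\rho(\Xi)\ge b\,\|\Xi\|
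\qquad\text{on $Q\cap\{\rho>0\}$,}
$$
where $\|\cdot\|$ is the coordinate norm.  By \eqref{equation;bad} we
may also assume that $\rho=0$ on $Q\cap Z_\infty$.

Let $Z_j\ne N$ be a piece which meets the concentric ball of radius
$\delta$, and follow the trajectory of a point of intersection.  By
the first inequality $\rho$ grows exponentially, so the trajectory
reaches $\partial Q$.  It has then travelled a distance at least
$\delta$, so $\rho\ge b\delta$ by the second inequality.  Therefore
$Z_j$ meets the compact set $Z\cap Q\cap\{\rho\ge b\delta\}$.  This
set is disjoint from $Z_\infty$, so it meets only finitely many
pieces.  Thus $x\notin Z_\infty$, a contradiction.
\end{proof}

\subsection*{The principal cross-section}

The \emph{principal face} $\sigma\prin$ is the smallest face $\sigma$
with $\Phi(Z)\subset\exp\bar\sigma$, and $Z_{\sigma\prin}$ is the
\emph{principal cross-section}.  We study it by means of the map
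$$
f\colon\coprod_{i\in I}K\times Z_i\to M,\qquad f(k,x)=kx.
$$
Every conjugacy class meets $\exp\bar\alcove$ in exactly one point.
Hence $f$ is surjective, and if $x\in Z_\sigma$ and $kx\in Z$ then
$k\in K_\sigma$.  As $K_\sigma$ preserves the pieces in $Z_\sigma$,
the sets $KZ_i$ form a partition of $M$.

\begin{lemma}\label{lemma;corank}
The differential of $f$ never has corank one.  If it is surjective at
$(k,x)$, with $x\in Z_\sigma$, then $S_\sigma$ fixes $x$.
\end{lemma}

\begin{proof}
We may take $k=1$.  Write $S=S_\sigma$ and $H=S_x$.  By Theorem
\ref{theorem;level} the image of the differential is
$P=\fk\cdot x+U^H$.

Suppose that $H\ne S$, so that $\fh\ne\fs$.  We have
$\mu(P)\subset\fm+\fz=\fs^\perp$, whereas $\im\mu$ projects onto
$\fs\cap\fh^\perp$ by Lemma \ref{lemma;linear}(ii).  So $P$ has
codimension at least $\dim(\fs\cap\fh^\perp)$.  This dimension is at
least two.  For if $\fs\cap\fh^\perp$ were a line, the skew-symmetric
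operators $\ad\fh$ would annihilate it, and it would be central in the
semisimple algebra $\fs$.

Suppose that $H=S$.  Then $\im\mu\subset\fs^\perp=\fm+\fz$ and
$\mu(\fk\cdot x)=\fm$, so $T_xM=\fk\cdot x+U$.  The $S$-module
$T_xM/P$ is thus a quotient of $U/U^S$ and has no nonzero fixed
vector.  Since $S$ is compact and connected, such a module cannot be
one-dimensional.
\end{proof}

\begin{proposition}\label{proposition;principal}
The principal cross-section is a single piece, and $S_{\sigma\prin}$
acts trivially on it.  Its image under $q$ is open and dense in
$M\impl$.
\end{proposition}

\begin{proof}
The set $I$ is countable by Proposition \ref{proposition;finite}, so
Sard's theorem applies to $f$.  A regular value of $f$ is an interior
point of the set $KZ_i$ containing it.  Consequently every path of
regular values stays in a single $KZ_i$.

Let $O\cong\R^d$ be a chart of $M$, let $p\in O$ be a regular value,
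and let $\pi\colon O-\{p\}\to S^{d-1}$ be the radial projection.  By
Lemma \ref{lemma;corank}, $f$ has rank at most $d-2$ at each critical
point, so each critical point over $O$ is also critical for
$\pi\circ f$.  By Sard's theorem, almost every ray from $p$ consists
of regular values of $f$.  Hence one of the sets $KZ_i$ has full
measure in $O$.  Overlapping charts select the same index, and $M$ is
connected.  So there is an index $0\in I$ for which $KZ_0$ is dense
and contains a regular value.  Let $\sigma$ be the face with
$Z_0\subset Z_\sigma$.  By Lemma \ref{lemma;corank}, $S_\sigma$ fixes
one point of $Z_0$, and therefore all of $Z_0$.

Let $x\in Z_\tau$ be any point of $Z$.  Write $x=\lim k_nx_n$ with
$x_n\in Z_0$ and, passing to a subsequence, $k_n\to k$.  Then
$k\inv x\in\bar Z_0\subset Z$, so $k\in K_\tau=S_\tau T$.  Since $T$
preserves $Z_0$, it follows that $\bar Z_0$ meets the orbit $S_\tau x$.
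This shows that $q(Z_0)$ is dense and that
$\Phi(Z)\subset\exp\bar\sigma$, so that $\sigma=\sigma\prin$.  If
$\tau=\sigma$, then $x$ itself lies in $\bar Z_0$, because $S_\sigma$
fixes $\bar Z_0$ pointwise.  But $Z_0$ is a connected component of the
fixed-point set $Z_\sigma^{S_\sigma}$, and is closed in it, so
$x\in Z_0$.  Thus $Z_0=Z_\sigma$.  This set is saturated, and it is
open in $Z=\Phi\inv(\exp\bar\sigma)$, so its image is open.
\end{proof}

\subsection*{Abelianization}

We can now assemble \cite[Theorem 3.17]{hjs}.

\begin{theorem}\label{theorem;main}
Let $K$ be compact and simply connected and let $M$ be a connected
quasi-Hamiltonian $K$-manifold.
\begin{enumerate}
\item[(i)] The strata $X_i$ form a locally finite partition of
$M\impl$ into locally closed subspaces.  Each is a connected
symplectic manifold, whose form pulls back to $\omega|_{Z_i}$.
\item[(ii)] Exactly one stratum is open.  It is dense, and $q$ maps
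the principal cross-section symplectomorphically onto it.
\item[(iii)] Each stratum is stable under $T$, and the restriction of
$\Phi\impl$ to it is a moment map for the $T$-action.
\end{enumerate}
\end{theorem}

\begin{proof}
A closed map with compact fibres takes locally finite families to
locally finite families.  So (i) and (iii) follow from Theorem
\ref{theorem;level}, Lemma \ref{lemma;closed} and Proposition
\ref{proposition;finite}.  Part (ii) is Proposition
\ref{proposition;principal}, since no other open set can be disjoint
from the dense stratum.
\end{proof}

For $g\in\exp\bar\alcove$ let $M\impl\quot{g}T=\Phi\impl\inv(g)/T$.
Its strata are those of the quotients $X_i\quot{g}T$, which Theorem
\ref{theorem;level} provides.  The following is \cite[Addendum
3.18]{hjs}.

\begin{addendum}\label{addendum;quotient}
For every $g\in\exp\bar\alcove$ the map $q$ induces a homeomorphism
$M\quot{g}K\to M\impl\quot{g}T$, which takes each stratum
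symplectomorphically onto a stratum.
\end{addendum}

\begin{proof}
Put $S=[K_g,K_g]$.  Both spaces are the quotient of $\Phi\inv(g)$ by
$K_g=ST$.  The $T$-stabilizer of $q(x)$ is $T\cap SK_x$, which
determines $SK_x$ and is determined by it.  Since $K_g$ is connected,
the strata of $M\impl\quot{g}T$ therefore pull back to the components
of the level sets of $x\mapsto c(K_x)$ in $\Phi\inv(g)$, where
$$
c(H)=\bigl(\text{the $S$-conjugacy class of $S\cap H$},\ SH\bigr)
\qquad\text{for $H\subset K_g$.}
$$
This function is invariant under conjugation, as $K_g$ is generated by
$S$ and its own centre.  If $H'\subset H$ and $c(H')=c(H)$, then
$S\cap H'=S\cap H$ and $SH'=SH$, so $H'=H$.  By Lemma \ref{lemma;type}
the two sets of strata correspond.  Each piece at the level
$(\{g\},K_g)$ is thus a submanifold of some $Z_i$, which $q$ maps
smoothly onto a piece of $X_i$, preserving the two-forms.  Now apply
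Remark \ref{remark;bijection}.
\end{proof}


\section{The universal imploded cross-section}\label{section;double}

\subsection*{Implosion of the double}

The double $DK=K\times K$ is a quasi-Hamiltonian $K\times K$-manifold
\cite[\S3.2]{amm}.  With the signs of \cite{hjs}, its action, moment
map and two-form are
\begin{gather*}
(k_1,k_2)(u,v)=(k_1uk_2\inv,k_2vk_2\inv),\qquad
(\Psi_1,\Psi_2)(u,v)=(uv\inv u\inv,v),\\
\omega_D=-\tfrac12\bigl(\Ad(v)u^*\theta_L,u^*\theta_L\bigr)
-\tfrac12\bigl(u^*\theta_L,v^*(\theta_L+\theta_R)\bigr).
\end{gather*}
Imploding the second factor gives the quotient $DK\impl$ of
$K\times\exp\bar\alcove$ whose strata are
$D_\sigma=K/S_\sigma\times\exp\sigma$.  We write $[u,v]$ for the class
of $(u,v)$.  The quotient map is closed with compact fibres, by the
proof of Lemma \ref{lemma;closed}.

\begin{lemma}\label{lemma;double}
The form $\omega_D$ and the map $(\Psi_1,\Psi_2)$ induce on $D_\sigma$
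the structure of a quasi-Hamiltonian $K\times T$-manifold.
\end{lemma}

\begin{proof}
Identify the tangent space to $K\times\exp\sigma$ at $(u,v)$ with
$\fk\oplus\fz_\sigma$ by left translation, and put $A=\Ad v$.  Then
$$
\omega_D\bigl((\alpha,\beta),(\alpha',\beta')\bigr)
=\bigl(\tfrac12(A\inv-A)\alpha+\beta,\alpha'\bigr)-(\alpha,\beta').
$$
The image of $A\inv-A$ is perpendicular to $\fz_\sigma$.  So the
kernel is given by $\beta=0$, $A^2\alpha=\alpha$ and
$\alpha\perp\fz_\sigma$, that is, it equals
$\fs_\sigma\oplus\ker(A+1)$.  The first summand is tangent to the
$S_\sigma$-orbit, so the form descends to $D_\sigma$.  The second is
generated, under the action of the first factor, by
$\Ad(u)\ker(A+1)=\ker(\Ad\Psi_1+1)$.  This is axiom (b).  Axioms (a)
and (c) are inherited from $DK$.
\end{proof}

\subsection*{The universal property}

Let $M\fusion DK\impl$ be the product $M\times DK\impl$, with $K$
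acting diagonally, $T$ acting on the second factor, and moment map
$(\Phi\Psi_1,\Psi_2)$.  By the fusion theorem \cite[Theorem 6.1]{amm},
each $M\times D_\sigma$ is a quasi-Hamiltonian $K\times T$-manifold
for this moment map and the two-form
\begin{equation}\label{equation;fusion}
\omega+\omega_D+\tfrac12(\Phi^*\theta_L,\Psi_1^*\theta_R).
\end{equation}
The pair $(\{1\}\times T,K)$ is a level of $K\times T$.  So Theorem
\ref{theorem;level} divides
$$
(M\fusion DK\impl)\quot{1}K
=\bigl\{\,(m,[u,v])\bigm|\Phi(m)=uvu\inv\,\bigr\}\big/K
$$
into strata which are quasi-Hamiltonian $T$-manifolds.  We recover
\cite[Theorem 4.6]{hjs}.

\begin{theorem}\label{theorem;universal}
The map $j(x)=(x,[1,\Phi(x)])$ on $Z$ induces a homeomorphism
$$
M\impl\to(M\fusion DK\impl)\quot{1}K,
$$
which takes each stratum onto a stratum by an isomorphism of
quasi-Hamiltonian $T$-manifolds.
\end{theorem}

\begin{proof}
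If $x\in Z_\sigma$ and $s\in S_\sigma$, then $j(sx)=sj(x)$.  So $j$
induces a continuous map.  Its inverse is induced by
$(m,u,v)\mapsto q(u\inv m)$, and is continuous because
$M\times K\times\exp\bar\alcove\to M\times DK\impl$ is closed.  For
$t\in T$ the points $j(tx)$ and $(x,[t\inv,\Phi(x)])$ lie on one
$K$-orbit, so the homeomorphism is $T$-equivariant.  It visibly
preserves the $T$-moment maps.

For $x\in Z_\sigma$ the $K$-stabilizer of $j(x)$ is $(S_\sigma)_x$.
Lemma \ref{lemma;type}, applied to $S_\sigma$ with $c(H)$ the
$K$-conjugacy class of $H$, shows that the strata correspond.  It
remains to pull back \eqref{equation;fusion} to $Z_i$ by $j$.  The
second term gives zero because $u$ is constant.  Since
$\Psi_1\circ j$ is the pointwise inverse of $\Phi$, the third gives
$-\frac12(\Phi^*\theta_L,\Phi^*\theta_L)=0$.  So the pullback is
$\omega|_{Z_i}$, and Remark \ref{remark;bijection} applies.
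\end{proof}


\section{The master moduli space}\label{section;moduli}

Let $\Sigma$ be a compact connected oriented surface of genus $\gamma$
with $n\ge1$ boundary circles.  For an $n$-tuple $C$ of conjugacy
classes in $K$, let $M(\Sigma,C)$ be the moduli space of flat
$K$-connections on $\Sigma$ with boundary holonomies in $C$.  By
\cite[\S9]{amm}, the manifold $M(\Sigma)=K^{2(\gamma+n-1)}$ has a
quasi-Hamiltonian $K^n$-structure for which
$M(\Sigma,C)\cong M(\Sigma)\quot{c}K^n$, where $c$ is the point of $C$
in $(\exp\bar\alcove)^n$.  The manifold $M(\Sigma)$ is connected and
$K^n$ is simply connected.  Theorem \ref{theorem;main} and Addendum
\ref{addendum;quotient} therefore give \cite[Theorem 6.3]{hjs}.

\begin{theorem}
The space $M(\Sigma)\impl$ has a locally finite partition into
$T^n$-stable symplectic manifolds, on each of which $\Phi\impl$ is a
$T^n$-valued moment map.  For every $C$ there is an isomorphism
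$M(\Sigma)\impl\quot{c}T^n\cong M(\Sigma,C)$, which is symplectic on
strata.
\end{theorem}


\appendix

\section{The conjugation action}\label{section;adjoint}

Let $K$ be compact and simply connected.  We take two classical facts
from \cite[Ch.~9, \S5.2, Corollaire 1, and \S5.3, Corollaire
1]{bourbaki}: the exponential map induces a homeomorphism from
$\bar\alcove$ onto the space of conjugacy classes, and the centralizer
of every element of $K$ is connected.  In particular $\exp$ embeds
$\bar\alcove$ in $T$.  Let $\fz_\sigma\subset\ft$ be the linear
subspace parallel to the face $\sigma$.

\begin{lemma}\label{lemma;alcove}
\begin{enumerate}
\item[(i)] The centralizer $K_\sigma$ of $\exp a$ is the same for all
$a\in\sigma$, and $K_\sigma\subset K_\tau$ for $\tau\le\sigma$.  The
centre of $\fk_\sigma$ is $\fz_\sigma$, and
$(\exp\sigma,[K_\sigma,K_\sigma])$ is a level.
\item[(ii)] Let $a\in\tau$ and $g=\exp a$.  For $\sigma\ge\tau$ the
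cone $C_\sigma=\R_{>0}(\sigma-a)$ is stable under translation by
$\fz_\tau$.  If $B$ is a small open ball about $0$ in $\fk_\tau$, then
$\eta\mapsto g\exp\eta$ embeds $B$ in $K$, and the image contains a
neighbourhood of $g$ in $T$.  For $\eta\in B$ we have
$g\exp\eta\in\exp\sigma$ if and only if $\sigma\ge\tau$ and
$\eta\in C_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots of the centralizer of $\exp a$ are the roots $\alpha$ of $K$
with $\alpha(a)\in2\pi i\Z$.  A hyperplane $\alpha=2\pi in$ misses the
open alcove, so it contains $\bar\sigma$ as soon as it meets $\sigma$.
As centralizers are connected, this gives the first two assertions of
(i).  The hyperplanes meeting $\sigma$ include the walls through
$\sigma$, so they intersect in the affine span of $\sigma$.  The
common kernel of the corresponding roots, which is the centre of
$\fk_\sigma$, is therefore $\fz_\sigma$.  The orthogonal decomposition
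$\fk_\sigma=[\fk_\sigma,\fk_\sigma]\oplus\fz_\sigma$ completes the
proof of (i).

Near $a$, the face $\sigma\ge\tau$ is defined by equations and strict
inequalities coming from walls through $\tau$, and the remaining faces
are absent.  The linear parts of these conditions define $C_\sigma$
and vanish on $\fz_\tau$.  The rest of (ii) holds because $\exp$ is a
local diffeomorphism at $0$, the subgroup $T\subset K_\tau$ is
embedded, and $\exp$ embeds $\bar\alcove$.
\end{proof}


\section*{Notation Index}

\noindent
\begin{tabular}{@{}ll@{}}
$\alcove$; $\sigma$, $\tau$ & the open alcove; its faces\\
$C_\sigma$ & cone of the face $\sigma$ at a point of $\tau\le\sigma$\\
$DK$, $D_\sigma$ & the double; a stratum of its implosion\\
$K_\sigma$, $S_\sigma$ & centralizer of $\exp\sigma$; its commutator
subgroup\\
$(\Lambda,S)$ & a level, with $\fk_g=\fs\oplus\fz$ for $g\in\Lambda$\\
$\fm$ & orthogonal complement of $\fk_{\Phi(x)}$\\
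$\mu$, $U$ & $(\Phi^*\theta_L)_x$; the subspace $\mu\inv(\fz)$ of
$T_xM$\\
$q$, $X_i$ & the quotient map $Z\to M\impl$; the stratum $q(Z_i)$\\
$Z$, $Z_\sigma$, $Z_i$ & $\Phi\inv(\exp\bar\alcove)$;
$\Phi\inv(\exp\sigma)$; a piece
\end{tabular}


\begin{thebibliography}{99}

\bibitem{amm}
A.~Alekseev, A.~Malkin, and E.~Meinrenken, \emph{Lie group valued
moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem{bm}
A.~B\u{a}libanu and M.~Mayrand, \emph{Reduction along strong Dirac
maps}, arXiv:2210.07200.

\bibitem{bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitre 9, Masson,
Paris, 1982.

\bibitem{bredon}
G.~Bredon, \emph{Introduction to compact transformation groups},
Academic Press, New York, 1972.

\bibitem{cm}
P.~Crooks and M.~Mayrand, \emph{Symplectic reduction along a
submanifold}, arXiv:2107.03198.

\bibitem{gjs}
V.~Guillemin, L.~Jeffrey, and R.~Sjamaar, \emph{Symplectic implosion},
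Transform. Groups \textbf{7} (2002), 155--184.

\bibitem{hj}
J.~Hurtubise and L.~Jeffrey, \emph{Representations with weighted
frames and framed parabolic bundles}, Canad. J. Math. \textbf{52}
(2000), 1235--1268.

\bibitem{hjs}
J.~Hurtubise, L.~Jeffrey, and R.~Sjamaar, \emph{Group-valued implosion
and parabolic structures}, Amer. J. Math. \textbf{128} (2006),
167--214.  Numbering follows arXiv:math/0402464.

\bibitem{lmtw}
E.~Lerman, E.~Meinrenken, S.~Tolman, and C.~Woodward,
\emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37}
(1998), 245--259.

\bibitem{sch}
F.~Schaffhauser, \emph{Quasi-Hamiltonian quotients as disjoint unions
of symplectic manifolds}, arXiv:math/0701905.

\bibitem{sl}
R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and
reduction}, Ann. of Math. (2) \textbf{134} (1991), 375--422.

\bibitem{w}
A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian
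submanifolds}, Advances in Math. \textbf{6} (1971), 329--346.

\end{thebibliography}

\end{document}
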